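\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\dt}{\mathsf{dt}}
\newcommand{\s}{\varsigma}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\DT}{DT}
\DeclareMathOperator{\Stab}{Stab}
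\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Ree}{Re}

\begin{document}

\title[DT invariants of irregular Calabi--Yau threefolds]{Donaldson--Thomas invariants of irregular Calabi--Yau threefolds and derived equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oberdieck, Piyaratne and Toda showed that derived autoequivalences of an abelian threefold preserve its reduced Donaldson--Thomas invariants, apart from wall-crossing terms. We prove this for every Calabi--Yau threefold with $h^{1,0}>0$ and every Chern character. The new cases are free quotients of the product of a K3 or abelian surface with an elliptic curve. For these we write each Gieseker invariant as a derived invariant plus a finite sum, and we compute every term of the sum. The derived invariant vanishes unless a binary quadratic form attached to the class is positive semidefinite. For all other classes we therefore obtain a closed formula, in every rank.
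\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $X$ be a smooth projective threefold with trivial canonical bundle, $H$ an ample divisor, and $\Gamma\subset H^{2*}(X,\BQ)$ the lattice of Chern characters. Assume that $X$ is \emph{irregular}, that is, $q=h^{1,0}(X)>0$. The abelian variety
\[ \A=\Aut^0(X)\times\Pic^0(X) \]
has dimension $2q$ and acts on the moduli spaces $M_H(v)$ of Gieseker semistable sheaves. Oberdieck, Piyaratne and Toda \cite{OPT} defined reduced Donaldson--Thomas invariants $\DT_H(v)\in\BQ$, which count the orbits. For $X$ abelian, their main theorem says that
\[ \DT_H(g_*v)=\DT_H(v)\qquad\text{for all } g\in\Aut D^b(X), \]
unless $v$ is a sum of two semihomogeneous classes with non-zero Euler pairing.

We remove the assumption that $X$ is abelian. The other irregular Calabi--Yau threefolds have $q=1$ and are of the form
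\begin{equation}\label{eq:X}
X=(S\times E)/G .
\end{equation}
Here $S$ is a K3 or abelian surface, $E$ is an elliptic curve, and $G\subset E$ is a finite group which acts symplectically on $S$. Two difficulties arise. The autoequivalences of $X$ need not respect the presentation \eqref{eq:X}. Moreover, a class can have infinitely many decompositions into semihomogeneous classes, so we have to sum their contributions instead of excluding them.

Earlier results for $q=1$ concern special classes. On $\mathrm{K3}\times E$, a particular autoequivalence was applied to curve counting in \cite{OS2}, and the rank one invariants were determined in \cite{OS,OS2,OPix,Ob}. Sheaves which are stable on the general K3 fibre are studied in \cite{Ne}, and an approach to them by autoequivalences is announced in \cite[Section~1.6]{Ob}. Curve counting on the quotients is the subject of \cite{BO}. In another direction, Hotchkiss and Perry \cite{HP} proved deformation invariance in the absence of strictly semistable objects and applied it to twisted abelian threefolds.

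\subsection{Autoequivalences}
Call $\gamma\in\Gamma$ \emph{semihomogeneous} if $\pm\gamma$ is the Chern character of a non-zero sheaf whose stabilizer in $\A$ has the largest possible dimension $q$. The identity component $B_\gamma$ of this stabilizer depends only on $\gamma$. Counting $\A/B_\gamma$-orbits gives an invariant $\J(\gamma)\in\BQ$, which will be independent of $H$; see Section~\ref{ss:def}.

A \emph{splitting} of $v$ is a decomposition $v=\gamma_1+\gamma_2$ into semihomogeneous classes with $\chi(\gamma_1,\gamma_2)\neq0$. In sums over splittings each unordered pair occurs once. The \emph{weight} of a splitting is
\begin{equation}\label{eq:W}
W(\gamma_1,\gamma_2)=(-1)^{\chi(\gamma_1,\gamma_2)-1}\,\chi(\gamma_1,\gamma_2)\,\frac{\J(\gamma_1)\,\J(\gamma_2)}{|B_{\gamma_1}\cap B_{\gamma_2}|}.
\end{equation}

\begin{thm}\label{thm:main}
Let $X$ be any Calabi--Yau threefold with $h^{1,0}(X)>0$. There is a function $\DT_*\colon\Gamma\to\BQ$, invariant under all autoequivalences of $D^b(X)$, such that for every $H$ and every $v$,
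\[ \DT_H(v)=\DT_*(v)+\sum_{v=\gamma_1+\gamma_2}n_H(\gamma_1,\gamma_2)\,W(\gamma_1,\gamma_2). \]
The sum runs over the splittings of $v$, it has finitely many non-zero terms, and $n_H\in\{0,\pm\frac12,\pm1\}$. If $v$ has no splitting, then $\DT_H(v)$ is independent of $H$ and equals $\DT_H(g_*v)$ for all $g\in\Aut D^b(X)$.
\end{thm}

For abelian threefolds the last sentence is \cite[Theorem~1.1]{OPT}, and the rest follows quickly from that paper. Our contribution is the case $q=1$, where we also determine $n_H$ and $W$.

\subsection{Threefolds of irregularity one}\label{ss:intro1}
Let $X$ be as in \eqref{eq:X}. Pull a class $v$ back to $S\times E$. Let $\rr$ be the Mukai vector of its restriction to $S\times\{0\}$, and $\dd$ the Mukai vector of its pushforward to $S$. A non-zero class has \emph{slope} $x\in\BQ\cup\{\infty\}$ if $\dd=x\rr$, where $x=\infty$ means $\rr=0$. Every semihomogeneous class has a slope. We order each splitting so that its slopes satisfy $x_1<x_2\le\infty$.

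If $\rr$ and $\dd$ are linearly dependent, then $\DT_H(v)=0$ and we put $\DT_*(v)=0$. Suppose they are independent. We call $v$ \emph{semidefinite} if the Mukai pairing is positive semidefinite on their span. If it is not, choose an irrational number $\xi$ with $(\dd-\xi\rr)^2<0$. Set
\[
\ep_*(\gamma_1,\gamma_2)=
\begin{cases}
-\sgn\chi(\gamma_1,\gamma_2)&\text{if $v$ is semidefinite},\\
+1&\text{if it is not, and } \xi\in(x_1,x_2),\\
-1&\text{if it is not, and } \xi\notin(x_1,x_2).
\end{cases}
\]
We write $P_v(m)$ for Hilbert polynomials with respect to $H$, or to $H|_S$ for classes on $S$. We call $v$ \emph{$H$-positive} if $P_\rr\ne0$ and the function $P_\dd/P_\rr$ is strictly increasing and $O(m)$ for $m\gg0$. In this case set
\[ \ep_H(\gamma_1,\gamma_2)=\sgn\frac{d}{dm}\frac{P_{\gamma_1}(m)}{P_v(m)},\qquad m\gg0 . \]

\begin{thm}\label{thm:formula}
Let $q=1$ and let $\rr,\dd$ be linearly independent. There is a number $\DT_*(v)$, independent of $H$ and $\xi$, with the following properties.
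\begin{enumerate}
\item[(i)] If $v$ is $H$-positive, then
\[ \DT_H(v)=\DT_*(v)+\frac12\sum_{v=\gamma_1+\gamma_2}\bigl(\ep_H(\gamma_1,\gamma_2)-\ep_*(\gamma_1,\gamma_2)\bigr)W(\gamma_1,\gamma_2), \]
with finitely many non-zero terms. Otherwise $\DT_H(v)=\DT_*(v)=0$.
\item[(ii)] We have $\DT_*(g_*v)=\DT_*(v)$ for every equivalence $g\colon D^b(X)\to D^b(X')$ with $X'$ smooth and projective.
\item[(iii)] If $v$ is not semidefinite, then $\DT_*(v)=0$.
\end{enumerate}
\end{thm}

To compute the weights, write a slope as $x=d/r$ in lowest terms, with $r\ge0$ and $\infty=1/0$. Let $G_x\subset G$ be the $d$-torsion subgroup and $S_x$ the minimal resolution of $S/G_x$. Stable objects of slope $x$ come from a twisted derived category of $S_x$; the twist is trivial if $G$ is cyclic. Let $\Lambda_x$ be the algebraic Mukai lattice of this category and $\psi_x\colon\Lambda_x\to\Gamma$ the induced map (Section~\ref{ss:Cx}). Define
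\[ \sum_n\mathsf a(n)y^n=y^{-1}\prod_{k\ge1}(1-y^k)^{-24}. \]

\begin{thm}\label{thm:J}
Let $\gamma$ have slope $x$. If $S_x$ is an abelian surface, then $\J(\gamma)=0$. Otherwise $S_x$ is a K3 surface, and $\J(\gamma)$ is the finite sum
\[ \J(\gamma)=\frac1{|G|}\sum_{\psi_x(w)=\gamma}\ \sum_{k\ge1,\ k|w}\frac1{k^2}\,\mathsf a\Bigl(\frac{w^2}{2k^2}\Bigr). \]
If $\gamma_1,\gamma_2$ have distinct slopes $x_i=d_i/r_i$, then
\begin{equation}\label{eq:BB}
|B_{\gamma_1}\cap B_{\gamma_2}|=\frac{(r_1d_2-r_2d_1)^2\,|G|}{|G_{x_1}|\,|G_{x_2}|}.
\end{equation}
\end{thm}

Theorems~\ref{thm:formula} and~\ref{thm:J} compute $\DT_H(v)$ whenever $v$ is not semidefinite. An example in arbitrary rank is given in Section~\ref{ss:example}. For semidefinite $v$ they determine the dependence on $H$ and the effect of all equivalences. We do not evaluate the remaining constant $\DT_*(v)$.

The shape of Theorem~\ref{thm:formula} is predicted by the physics of quarter-BPS dyons. The walls were described by Sen \cite{Sen}. The number $\DT_*(v)$ corresponds to the attractor index of Cheng and Verlinde \cite{CV}, and the form $T_\s$ of Section~\ref{ss:signs} is modelled on their integration contour.

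\subsection{Idea of the proof}
We follow the strategy of \cite{OPT}, in four steps.
\begin{enumerate}
\item[(a)] Liu's stability conditions on $S\times E$ \cite{Liu} give a connected family $\CD(X)\subset\Stab(X)$, with a uniform support estimate.
\item[(b)] An equivalence takes a given point of $\CD(X)$ into $\CD(X')$, after we correct it by an autoequivalence acting trivially on Chern characters. This avoids Bridgeland's conjecture on the stability manifold of a K3 surface.
\item[(c)] The family $\CD(X)$ meets a Gieseker chamber for every $H$ and $v$. Here we use a theorem of Cheng and Feyzbakhsh \cite{CF}.
\item[(d)] Only splittings contribute to wall-crossing. If $v$ is not semidefinite, an explicit path in $\CD(X)$ leads to the region without semistable objects of class $v$.
\end{enumerate}

\subsection{Plan of the paper}
Section~\ref{sec:DT} recalls the invariants. Steps (a)--(c) are carried out in Section~\ref{sec:stab}. Section~\ref{sec:wc} contains step (d) and the proofs of Theorems~\ref{thm:main} and~\ref{thm:formula}. Theorem~\ref{thm:J} is proved in Section~\ref{sec:J}.

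\subsection{Conventions}
We work over $\BC$, and all functors are derived. The upper half-plane is denoted by $\BH$. Euler characteristics of Deligne--Mumford stacks are orbifold Euler characteristics.

\section{Reduced Donaldson--Thomas invariants}\label{sec:DT}

\subsection{Setup}
By the decomposition theorem \cite{Be}, $E=\Aut^0(X)$ is an abelian variety and $E\to\mathrm{Alb}(X)$ is an isogeny. Let $G$ be its kernel and $S$ a fibre of the Albanese map. Then $S$ is connected, $X=(S\times E)/G$, the group $G$ preserves a volume form on $S$, and $H^1(S,\BQ)^G=0$. The last two conditions exclude $q=2$. So $X$ is abelian or $q=1$. \emph{Except in Section~\ref{ss:abelian}, we assume $q=1$.}

Put $Y=S\times E$, with quotient map $\pi\colon Y\to X$ and projection $p\colon Y\to S$. Let $\Lambda$ be the algebraic Mukai lattice of $S$ and $N=\Lambda_\BQ^G$. Both have signature $(2,*)$. For $F\in D^b(Y)$ let $\rr(F),\dd(F)\in\Lambda$ be the Mukai vectors of $F|_{S\times\{0\}}$ and $p_*F$. On $X$ we apply this to the pullback. By the K\"unneth formula,
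\begin{equation}\label{eq:chi}
(\rr,\dd)\colon\Gamma_\BQ\xrightarrow{\ \sim\ }N\otimes\BQ^2,\qquad
\chi(w\otimes u,w'\otimes u')=-\frac{\langle w,w'\rangle\det(u,u')}{|G|}.
\end{equation}
A class of slope $d/r$ has the form $w\otimes(r,d)$ with $w\in\Lambda$.

\subsection{Stabilizers}
Identify $E$ with $\widehat E=\Pic^0(E)$. Pullback gives an isogeny $\Pic^0(X)\to\widehat E$, $L\mapsto\bar L$, whose kernel is the character group $\widehat G$. An element $(a,L)\in\A$ changes the determinant of a complex of rank $r$ and degree $d$ on $E$ by $r\bar L-da$. For $x=d/r$ in lowest terms, let $B_x$ be the identity component of the kernel of
\[ \varphi_x\colon\A\to\widehat E,\qquad(a,L)\mapsto r\bar L-da . \]
The $B_x$ are distinct elliptic curves. A stable sheaf $U$ of slope $x$ on $E$ is determined by its determinant, so it is fixed by $B_x$.

\begin{lem}\label{lem:stab}
Let $F\in D^b(X)$ have $(\rr,\dd)\neq0$, and suppose that $F$ is fixed by a connected subgroup $B\subset\A$ of positive dimension. Then $F$ has a slope $x$, and $B=B_x$. The same holds on $Y$ for subgroups of $E\times\widehat E$.
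\end{lem}
\begin{proof}
Let $P\in D^b(S)$ have Mukai vector $w$. The pushforward of $\pi^*F\otimes p^*P^\vee$ to $E$ has rank and degree $(r,d)=-(\langle w,\rr\rangle,\langle w,\dd\rangle)$. It is fixed by $B$. If $(r,d)\ne0$, taking determinants gives $B=B_{d/r}$. So the ratio $d/r$ is independent of $w$.
\end{proof}

\begin{lem}\label{lem:degree}
The isogeny $\A/B_x\to\widehat E$ induced by $\varphi_x$ has degree $|G_x|$, and \eqref{eq:BB} holds.
\end{lem}
\begin{proof}
Write $H_1(\A,\BZ)=L_0\oplus L_1$, where $L_1\subset L_0=H_1(E,\BZ)$ and $L_0/L_1=\widehat G$. The image of $\varphi_x$ on homology is $dL_0+rL_1=dL_0+L_1$. Its index is $|\widehat G/d\widehat G|=|G_x|$.

The lattice $H_1(B_{x_1},\BZ)$ consists of the pairs $(r_1\lambda,d_1\lambda)$ with $\lambda\in L_0$ and $d_1\lambda\in L_1$. Such $\lambda$ form a sublattice of index $|G|/|G_{x_1}|$. Hence $\varphi_{x_2}|_{B_{x_1}}$ has degree $(r_1d_2-r_2d_1)^2|G|/|G_{x_1}|$. Dividing by $|G_{x_2}|$ gives the degree of $B_{x_1}\to\A/B_{x_2}$.
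\end{proof}

\subsection{Definition of the invariants}\label{ss:def}
Consider Gieseker stability, or a Bridgeland stability condition whose semistable objects form open substacks of finite type with good moduli spaces $M(v)$. Fix a reduced Hilbert polynomial or a phase. Integrate the Behrend function along the fibres of the good moduli map. This is a Poisson homomorphism from the semiclassical Hall algebra to the constructible functions on $\coprod M(v)$, whose product is given by pushforward along direct sum \cite[Sections~2.10 and~4.1]{OPT}. The Behrend function identities needed for complexes are proved in general in \cite{Bu}.

Let $\dt(v)$ be the image of Joyce's logarithm of the semistable stacks. We choose the sign so that $\dt(v)$ is the Behrend function of $M(v)$ at stable points. It is $\A$-invariant. Let $M(v)_B$ be the locus where the stabilizer has identity component $B$. For $v\in\Gamma$, and for $\gamma$ of slope $x$, set
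\[ \DT(v)=\int_{[M(v)_0/\A]}\dt(v)\,de,\qquad
\J(\gamma)=-\int_{[M(\gamma)_{B_x}/(\A/B_x)]}\dt(\gamma)\,de . \]
These are the coefficients of the polynomial invariant of \cite[Section~2.11]{OPT}, up to the overall choice of sign. As there, $v$ and $-v$ have the same invariants, and the invariants are zero if neither class contains a semistable object.

\section{Bridgeland stability conditions on irregular threefolds}\label{sec:stab}

\subsection{Review of stability conditions}
All stability conditions are numerical and have the support property for some lattice. We write $\Stab(X)$ and $\Stab(S)$ for those with the full support property. Slicings are denoted by $\CP$. The mass $m(F)$ is subadditive in exact triangles \cite{Ik}. We use the following facts.

\smallskip\noindent
(S1) Every stability condition is fixed by $\Aut^0\times\Pic^0$ \cite[Theorem~3.5.1]{Po}. By \cite[Section~2.2]{Po} and \cite{MMS}, stability conditions on $X$ therefore correspond to $G$-invariant ones on $Y$. The functors $\pi^*$ and $\pi_*$ preserve semistability and phases, and $\pi_*$ preserves central charges. We identify corresponding stability conditions. The same applies to the map $S\times E\to S\times E'$ given by an isogeny.

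\smallskip\noindent
(S2) Suppose that $Z'$ is defined on the lattice of $(Z,\CP)$ and that $|Z'-Z|\le c|Z|$ on semistable objects, with $c$ below an absolute constant. Then $(Z,\CP)$ deforms to a stability condition with central charge $Z'$. Phases and logarithms of masses change by $O(c)$. If $Z'-Z$ is real, the heart $\CP(0,1]$ does not change \cite{Br1,Ba}.

\smallskip\noindent
(S3) A stability condition has a \emph{mass-Hom bound} if for every $P$ there is a constant $C_P$ with $\dim\Ext^*(P,F)\le C_P\,m(F)$ for all $F$. It suffices to check this for $P$ in a generating set. By (S2), the condition is constant on connected components. It implies that the semistable objects of given class and phase form an open substack of finite type with a proper good moduli space \cite[Section~2]{HLR}; see also \cite{LLL}.

\smallskip\noindent
(S4) For a possibly twisted K3 surface, let $\Omega$ be the set of central charges with negative definite real kernel. It has two components. Let $\Omega_0\subset\Omega$ be the set of those which vanish on no $(-2)$-class. The stability manifold is a covering space over $\Omega_0$. Its distinguished component $\Stab^\dagger$ lies over $\Omega_0$. This component contains all stability conditions over $\Omega_0$ for which the points are stable of equal phase. If that phase is $1$, such a stability condition is determined by its central charge \cite[Sections~8--13]{Br2}, \cite[Section~3]{HMS1}. For an abelian surface, every point of $\Stab(S)$ is a $\widetilde{\mathrm{GL}}{}_2^+(\BR)$-translate of a unique standard stability condition $\sigma_{B,\omega}$, and $\Stab(S)=\Stab^\dagger(S)$ covers a component of $\Omega_0=\Omega$ \cite{Br2,HMS1,FLZ}. In both cases stable objects have $w^2\ge-2$. Hence any stability condition with central charge in $\Omega$ has the full support property.

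\subsection{Restriction to a fibre}
Let $i\colon S\to Y$ be the inclusion of a fibre over $E$. Parts (b) and (c) below are cases of \cite[Propositions~3.1 and~3.5]{LMPSZ}. We include the proof since we also need (a).

\begin{lem}\label{lem:fibre}
Let $\s$ be a stability condition on $Y$.
\begin{enumerate}
\item[(a)] If $F\in\CP(\phi)$, then $i_*i^*F\in\CP[\phi,\phi+1]$. If $F$ is stable and not supported on a fibre, then $0\ne i_*i^*F\in\CP(\phi,\phi+1)$.
\item[(b)] There is a stability condition $\s|_S$ on $S$, independent of the fibre, such that $i_*$ preserves semistability, phases and central charges.
\item[(c)] The stability condition $\s$ is determined by its central charge and $\s|_S$.
\end{enumerate}
\end{lem}
\begin{proof}
The object $i_*i^*F$ is fixed by $\widehat E$. This group is divisible, so it fixes each of the finitely many stable factors $Q$. A complex fixed by $\widehat E$ has support in finitely many fibres: otherwise a twist of one of its cohomology sheaves would push forward to an $\widehat E$-invariant sheaf of positive rank on $E$. Thus $Q(S)\cong Q$, and the triangle $F(-S)\to F\to i_*i^*F$ gives exact sequences
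\begin{gather*}
\Hom(F[1],Q)\to\Hom(i_*i^*F,Q)\to\Hom(F,Q),\\
\Hom(Q,F)\to\Hom(Q,i_*i^*F)\to\Hom(Q,F[1]).
\end{gather*}
Apply them to a stable quotient of minimal phase and a stable subobject of maximal phase. This gives the closed interval in (a). If $F$ is stable and an endpoint occurs, then $F$ is a shift of $Q$. This proves (a). Part (b) follows from (a), \cite[Corollary~2.2.2]{Po} and translation invariance.

For (c), let $\CP,\CP'$ be two slicings with the same data. Take $F\in\CP(\phi)$ and $F'\in\CP'(\phi')$ with $\phi>\phi'+1$. By (a), $\Ext^{\le0}(i^*F,i^*F')=0$ for every fibre. By base change, $\Hom(F,F')=0$. By symmetry the two slicings have distance at most $1$.

Now take the triangle $F_+\to F\to F_-$ with $F_+\in\CP'(\phi,\phi+1]$ and $F_-\in\CP'(\le\phi)$. Since $F_-[-1]\in\CP(\le\phi)$, we get $F_+\in\CP(\phi-1,\phi]$. If $F_+$ were non-zero, its central charge would lie in two disjoint half-planes. So $\CP(\le\phi)\subset\CP'(\le\phi)$ for all $\phi$, and (c) follows by symmetry.
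\end{proof}

\subsection{Product stability conditions}
We consider stability conditions $\s$ on $Y$ with central charge
\begin{equation}\label{eq:prod}
Z_\s=Z(\dd)-\tau Z(\rr),\qquad Z\colon\Lambda\to\BC,\quad\tau\in\BC .
\end{equation}
Then $\sigma=\s|_S$ has central charge $Z$. For a class with $Z(\rr)\ne0$ put
\[ \rho=Z(\dd)/Z(\rr). \]
For the stability conditions constructed in \cite{Liu}, the inequality for $\rho$ below is \cite[Lemma~5.7]{Liu}. We need it for arbitrary $\s$.

\begin{lem}\label{lem:rho}
We have $\Imm\tau>0$. Every $\s$-semistable object with $Z(\rr)\neq0$ has $\Imm\rho\le0$. In particular, $|Z(\rr)|\le|Z_\s|/\Imm\tau$ on semistable objects.
\end{lem}
\begin{proof}
If $F$ has class $(\rr,\dd)$, then $i_*i^*F$ has class $(0,\rr)$. A stable factor of $\CO_Y$ is translation invariant. So it is not supported on a fibre, and it has $\dd=0$ by Lemma~\ref{lem:stab}. Lemma~\ref{lem:fibre}(a) gives $\Imm(-1/\tau)>0$.

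Autoequivalences of $E$ act on $(\rr,\dd)$ through all of $\mathrm{SL}_2(\BZ)$. Apply Lemma~\ref{lem:fibre}(a) to the transforms of $\s$. For a semistable $F$ and all $x\in\BQ$ we get
\[ 0\le\Imm\frac{Z_\s\bigl((x\rr-\dd)\otimes(1,x)\bigr)}{Z_\s(F)}=\Imm\frac{(x-\rho)(x-\tau)}{\rho-\tau}. \]
Suppose $\Imm\rho>0$. Taking reciprocals gives
\[ \frac{\Imm\rho}{|x-\rho|^2}\le\frac{\Imm\tau}{|x-\tau|^2}\qquad(x\in\BR). \]
The two sides have the same integral over $\BR$, so they are equal. Hence $\rho=\tau$ and $Z_\s(F)=0$, which is impossible.
\end{proof}

As in \cite[Section~3.7]{OPT}, we use a Fourier--Mukai transform to obtain the full support property. Mass estimates along paths in $\BH$ also appear in \cite[Section~2]{CF}. For related results on the support property see \cite{Ch,Du}.

\begin{lem}\label{lem:support}
Suppose that $\s$ has the support property for a lattice on which $Z(\rr)$ and $Z(\dd)$ are defined.
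\begin{enumerate}
\item[(a)] We can deform $\s$ along any path of $\tau$ in $\BH$, keeping $\sigma$ fixed.
\item[(b)] For all $F$ we have $m_\sigma(i^*F)+m_\sigma(p_*F)\le C(\tau)\,m_\s(F)$, where $C(\tau)$ is a locally bounded function of $\tau$ alone.
\item[(c)] Let $\|\cdot\|$ be a seminorm on $\Lambda_\BR$ which is at most $|Z|$ on $\sigma$-semistable objects. Then $\s$-semistable objects satisfy
\[ \Imm\tau\,\|\rr\|+\|\dd-(\Ree\tau)\rr\|\le C\,|Z_\s|, \]
where $C$ depends only on a positive lower bound for $\Imm\tau$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma~\ref{lem:rho} and (S2), the deformation exists, and masses change by a factor bounded in terms of the hyperbolic length of the path. The restriction varies continuously and has constant central charge, so it is constant. This proves (a).

By Lemma~\ref{lem:fibre}(c), deforming from $\tau$ to $\tau+1$ gives $\s\otimes\CO(S)$. Hence
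\[ m_\sigma(i^*F)=m_\s(i_*i^*F)\le m_\s(F)+m_\s(F(-S))\le C(\tau)\,m_\s(F). \]
The Fourier--Mukai transform of $\s$ along $E$ again has the form \eqref{eq:prod}, with parameter $-1/\tau$. The same estimate for it reads $m_\s(p^*p_*F)\le C(-1/\tau)\,m_\s(F)$. Since $p_*F=i^*p^*p_*F$, we get (b) after enlarging $C(\tau)$.

For $\tau$ in a compact set, (c) follows from (b). Pushforward along an isogeny of degree $k$ replaces $(\tau,\rr,\dd)$ by $(\tau/k,k\rr,\dd)$. A line bundle of degree $l$ on the curve replaces it by $(\tau+l,\rr,\dd+l\rr)$. Neither operation changes $\sigma$ or the two sides of the inequality. They reduce (c) to the compact case.
\end{proof}

\begin{prop}\label{prop:product}
For every $\sigma\in\Stab(S)$ and $\tau\in\BH$ there is a unique stability condition $\sigma\boxtimes\tau$ on $Y$ with central charge \eqref{eq:prod} and restriction $\sigma$. It has the support property for $\Lambda^2$ and depends continuously on $(\sigma,\tau)$. It has a mass-Hom bound if and only if $\sigma$ has one.
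\end{prop}
\begin{proof}
Uniqueness is Lemma~\ref{lem:fibre}(c). Suppose first that $Z$ takes values in $\BQ(\sqrt{-1})$. Liu \cite[Theorem~1.1 and Section~4]{Liu} constructs a stability condition with central charge \eqref{eq:prod} for $\tau=\sqrt{-1}$, whose heart contains the image under $i_*$ of the heart of $\sigma$. So its restriction is $\sigma$. By Lemma~\ref{lem:rho}, it has the support property for the lattice $Z(\Lambda)^2$.

Lemma~\ref{lem:support} now gives existence for all $\tau$. It also gives the support property for $\Lambda^2$, with a constant that is locally bounded on $\Stab(S)\times\BH$. By (S2) we can deform each of these stability conditions over a neighbourhood of $(\sigma,\tau)$ of locally uniform size. The restrictions to $S$ are the expected ones, by continuity. These neighbourhoods cover $\Stab(S)\times\BH$, and the deformations glue by uniqueness.

If $\sigma$ has a mass-Hom bound, then adjunction and Lemma~\ref{lem:support}(b) give the bound for the objects $p^*P$ and $i_*P$. These generate $D^b(Y)$. The converse follows from $\Ext^*(P,P')=\Ext^*(p^*P,i_*P')$.
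\end{proof}

Let $\Stab^\circ(S)^G$ be the component of the fixed locus $\Stab(S)^G$ which contains the standard stability conditions with $B,\omega$ invariant and $\omega^2\gg0$. By (S4), it covers a component of $\Omega_0\cap\Hom(N,\BC)$. If $\sigma$ is $G$-invariant, then so is $\sigma\boxtimes\tau$, by uniqueness. We obtain a connected family
\[ \CD(X)=\{\sigma\boxtimes\tau:\sigma\in\Stab^\circ(S)^G,\ \tau\in\BH\}\subset\Stab(X). \]

\begin{lem}\label{lem:masshom}
Every point of $\CD(X)$ has a mass-Hom bound.
\end{lem}
\begin{proof}
The bound passes between $X$ and $Y$ by adjunction, so it suffices to prove it on $\Stab^\dagger(S)$. An autoequivalence preserving this component changes masses by a bounded factor. For a K3 surface, this applies to the spherical twist $T_L$ of a line bundle \cite{Br2}. The triangle $\Ext^*(L,F)\otimes L\to F\to T_LF$ then gives the bound for $P=L$.

For an abelian surface, tensor $F$ with the Koszul resolution of a reduced zero-dimensional complete intersection. This gives the bound when $P$ is a point. Applying it on the dual surface gives the bound for $P=\CO_S$, and hence for all line bundles.
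\end{proof}

\subsection{Derived equivalences}
A more general form of the next lemma is the main result of \cite{Comp}. With a mass-Hom bound there is a short proof.

\begin{lem}\label{lem:K3}
Let $\sigma$ be a stability condition on a twisted K3 surface, with a mass-Hom bound and central charge in $\Omega$. Then some equivalence with a twisted K3 surface takes $\sigma$ into $\Stab^\dagger$.
\end{lem}
\begin{proof}
We may perturb $\sigma$ so that $Z\in\Omega_0$ and so that classes with $\BR$-proportional central charges are proportional. By Mukai's lemma \cite[Section~2]{HMS1}, every stable factor of a skyscraper sheaf has square $-2$ or $0$. There are only countably many rigid stable objects. By Mumford's theorem \cite{Mum}, the points give uncountably many classes in the Grothendieck group. So some stable object has an isotropic class $w$.

Choose $w$ of minimal mass. Then all semistable objects of class $w$ are stable. By (S3), their moduli space is smooth and proper of dimension two, hence projective. By the criterion of Mukai and Bridgeland, the twisted universal family over a component gives an equivalence with a twisted K3 surface; see \cite[Section~7]{BM}. For the transform of $\sigma$ all points are stable of equal phase. Now apply (S4).
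\end{proof}

\begin{lem}\label{lem:equivariant}
Let $\sigma\in\Stab(S)^G$ have a mass-Hom bound and central charge in $\Omega$. There is an autoequivalence $\Psi$ of $D^b(S)$, with $G$-equivariant kernel and trivial action on cohomology, such that $\Psi\sigma\in\Stab^\circ(S)^G$.
\end{lem}
\begin{proof}
If $S$ is abelian, then $\Stab(S)^G$ is connected by (S4). Let $S$ be a K3 surface, and let $\omega$ be an invariant integral ample class with $\omega^2\gg0$. The space $\Omega_0\cap\Hom(N,\BC)$ is the complement of a locally finite union of complex hyperplanes in $\Omega\cap\Hom(N,\BC)$. Each of its two components contains one of the charges $\langle e^{\pm\sqrt{-1}\omega},-\rangle$. By lifting a path, we may assume that $\sigma$ has one of these central charges.

These charges take values in the Gaussian integers and send $w=(0,0,1)$ to $-1$. So all semistable objects of class $w$ and phase $1$ are stable. By Lemma~\ref{lem:K3} and \cite[Sections~6 and~7]{BM}, their moduli space is a K3 surface $M$, and a universal family gives an equivalence $\Phi\colon D^b(M)\to D^b(S)$.

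We normalize the family by trivializing the determinant of its pushforward to $M$. The objects have Euler characteristic $1$, so this removes their automorphisms. Hence $G$ acts on $M$ and the normalized family is equivariant.

The map $\Phi_*$ fixes $(0,0,1)$. The class of $\Phi^{-1}\CO_S$ has rank one, $c_1=0$ and square $-2$, so $\Phi_*$ also fixes $(1,0,1)$. Thus $\Phi_*$ is given by a $G$-equivariant Hodge isometry $f\colon H^2(M,\BZ)\to H^2(S,\BZ)$. The points are stable for $\Phi^{-1}\sigma$, so one of $\pm f^{-1}\omega$ is ample \cite[Section~10]{Br2}. Equivalences preserve the orientation of the positive directions \cite{HMS2}, so the sign is $+$.

By the Torelli theorem, $f$ is induced by a unique isomorphism $M\to S$, which is therefore equivariant. Let $\Psi$ be its composition with $\Phi^{-1}$. Then $\Psi\sigma=\sigma_{0,\omega}$.
\end{proof}

Let $g\colon D^b(X)\to D^b(X')$ be an equivalence. It induces an isomorphism $\A\cong\A'$ which intertwines the actions on objects \cite[Th\'eor\`eme~4.18]{Ro}. In particular, $X'$ is a Calabi--Yau threefold with $q=1$. We mark its data with primes.

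\begin{prop}\label{prop:equiv}
We have $g_*=g_N\otimes g_E$, where $g_N\colon N\to N'$ multiplies the pairing by a positive number and $g_E\in\mathrm{GL}_2^+(\BQ)$. For every $\s\in\CD(X)$ there is an equivalence $\tilde g\colon D^b(X)\to D^b(X')$ with $\tilde g_*=g_*$ on $\Gamma$ and $\tilde g\s\in\CD(X')$.
\end{prop}
\begin{proof}
The subspace $N\otimes(r,d)$ is spanned by the classes of the objects $\pi_*(P\boxtimes U)$ with $U$ stable of slope $x=d/r$. These objects are fixed by $B_x$. By Lemma~\ref{lem:stab}, $g_*$ maps this subspace into one of the same kind. The same holds for $g_*^{-1}$. After composing with an element of $\mathrm{GL}_2(\BQ)$, the slopes $0,1,\infty$ are fixed, and the map has the form $g_N\oplus g_N$. So $g_*=g_N\otimes g_E$.

It follows that $g\s$ has a central charge of the form \eqref{eq:prod}. Its parameter $\tau'$ is the image of $\tau$ under $g_E$, and $Z'$ is proportional to $Z\circ g_N^{-1}$ on $N'$ and zero on $N'^\perp$. Lemma~\ref{lem:rho} gives $\tau'\in\BH$, so $\det g_E>0$. By \eqref{eq:chi}, $g_N$ multiplies the pairing by a positive number. As $N'^\perp$ is negative definite, $Z'\in\Omega$.

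By (S4) and Proposition~\ref{prop:product}, $g\s=\sigma'\boxtimes\tau'$ for some $\sigma'\in\Stab(S')^{G'}$ with a mass-Hom bound. Take $\Psi$ from Lemma~\ref{lem:equivariant}. Since its kernel is equivariant, $\Psi\boxtimes\mathrm{id}$ descends to an autoequivalence of $D^b(X')$ \cite{Pl}. This autoequivalence acts trivially on $\Gamma'$. By uniqueness it sends $\sigma'\boxtimes\tau'$ to $\Psi\sigma'\boxtimes\tau'$. Let $\tilde g$ be its composition with $g$.
\end{proof}

\subsection{Gieseker chamber}\label{ss:Gieseker}
We may assume that $H$ is very ample. Write $\pi^*H=h+t[S]$, with $h$ ample on $S$ and $t>0$. Then
\begin{equation}\label{eq:Hilb}
|G|\,P_v(m)=P_\dd(m)+tm\,P_\rr(m).
\end{equation}
Let $z=\beta+\sqrt{-1}\alpha$ with $\alpha\gg0$. The central charge $w\mapsto-P_w(-z)$ and the tilt of $\Coh(S)$ at slope $\beta$ define a point $\sigma_z\in\Stab^\circ(S)^G$. Put
\[ \s_z=\sigma_z\boxtimes tz\in\CD(X). \]
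Let $v_j$ be the $H$-degree of the codimension $j$ part of $e^{-\beta H}\ch\cdot\td_X$. By \eqref{eq:Hilb}, the central charge of $\s_z$ is
\[ Z_z(v)=-P_v(-z)=-v_3+\frac{\alpha^2}2v_1+\sqrt{-1}\,\alpha I,\qquad I=v_2-\frac{\alpha^2}6v_0 . \]

By the Bogomolov inequality on $S$, the seminorm $\alpha^2|\ch_0|+\alpha|h\ch_1^{\beta h}|$ is bounded by a constant times $|Z|$ on $\sigma_z$-semistable objects. Lemma~\ref{lem:support}(c) then gives, on $\s_z$-semistable objects,
\begin{equation}\label{eq:uniform}
\alpha^3|v_0|+\alpha^2|v_1|\le C|Z_z|,\qquad\text{and hence}\qquad|\partial_zZ_z|\le C'|Z_z|/\alpha .
\end{equation}
The constants are independent of $z$.

Let $\CB$ be the tilt of $\Coh(X)$ at slope $\beta$. The function $\nu=I/v_1$ on $\CB$ is the usual tilt slope, up to a constant shift of $\alpha^2$. Let $\CA_z$ be the tilt of $\CB$ at $\nu=0$. For the openness of tilt stability and the structure of its walls we refer to \cite[Appendix~B]{BMS}.

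\begin{lem}\label{lem:heart}
For $\alpha\gg0$ and all $\beta$, the heart of $\s_z$ is $\CA_z$.
\end{lem}
\begin{proof}
Embed $X\subset\mathbb P^l$ by $H$. By \cite[Theorem~1.2]{CF}, for rational $a\gg0$ and rational $b$, the central charge
\[ -\int_Xe^{-(b+\sqrt{-1}a)H}\td(N_{X/\mathbb P^l})^{-1}\ch \]
and its double-tilt heart form a stability condition, for which the points are stable of phase $1$. Put $\kappa=(l+1)/24$, $\beta=b+(l+1)/2$ and $\alpha^2=a^2-6\kappa$. After rescaling the imaginary part, this stability condition is $(Z_z+2\kappa v_1,\CA_z)$.

By \eqref{eq:uniform} and (S2), for $\alpha\gg0$ we can deform $\s_z$ to the central charge $Z_z+2\kappa v_1$ without changing its heart. The restrictions of the two stability conditions to $S$ have the same central charge, and the points are stable of phase $1$ for both. So they agree by (S4) and Lemma~\ref{lem:fibre}(c). This proves the lemma for a dense set of $z$.

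Now let $z$ be arbitrary. The heart $\CA_z$ is generated by shifts of tilt-stable objects of finite slope, by sheaves of dimension at most one, and by shifts of slope-semistable sheaves of slope $\beta$. The last kind occurs only for rational $\beta$. Each generator lies in the hearts at a sequence of points of the dense set tending to $z$. Hence $\CA_z\subset\CP_z[0,1]$.

If $K$ is tilt-stable with $\nu=0$, then $I(K)$ takes both signs near $z$. So $K\in\CP_z[0,1]\cap\CP_z[-1,0]=\CP_z(0)$. Thus all objects of $\CA_z$ with $I=0$ lie in $\CP_z(1)$.

An object $F\in\CP_z(0)$ has $\CA_z$-cohomology only in degrees $0$ and $1$. The triangle $F^1[-2]\to F^0\to F$ shows that $F^0\in\CP_z(0)$, so $F^0=0$. Therefore $\Hom(\CA_z,\CP_z(0))=0$ and $\CA_z\subset\CP_z(0,1]$. An inclusion of bounded hearts is an equality.
\end{proof}

Suppose $P_v$ has degree $n$ and positive leading coefficient. For $n\le1$ let $\CR$ be the positive imaginary axis. For $n\ge2$ let $\CR$ be the curve $I(v)=0$, $v_1>0$. Far out on $\CR$, the argument of $-z$ tends to $-\pi/2$ if $n\le2$ and to $-\pi/3$ if $n=3$. The idea of working next to the curve $I(v)=0$ is due to Schmidt \cite{Sch}.

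\begin{prop}\label{prop:Gieseker}
Let $z_0\in\CR$ be sufficiently far out. If $n\le1$, put $z=z_0$. If $n\ge2$, let $z$ be sufficiently close to $z_0$ with $\Imm Z_z(v)>0$.
\begin{enumerate}
\item[(a)] The $\s_z$-semistable objects of class $v$ in $\CA_z$ are the $H$-Gieseker semistable sheaves of class $v$. The two functions $\dt(v)$ agree.
\item[(b)] If $v=\gamma_1+\gamma_2$, where the $\gamma_i$ are classes of $\s_{z_0}$-semistable objects of equal phase, then $P_{\gamma_1}=\lambda P_v+c$ for constants $\lambda,c$. If $n=1$, then $c=0$.
\end{enumerate}
\end{prop}
\begin{proof}
For $n=0$, the objects of $\CA_z$ with $I=v_1=0$ are the zero-dimensional sheaves, and the claim is clear.

\smallskip\noindent\textbf{Case 1.} $n\ge2$. The far part of $\CR$ lies outside the largest tilt wall for $(v_0,v_1,v_2)$. There the tilt-semistable objects with these invariants are the pure sheaves which are semistable for the Hilbert polynomial without its constant term; see \cite[Section~3.9]{OPT}, where the argument applies to any threefold. Call such sheaves weakly semistable.

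We have $Z_{z_0}(v)>0$. By Lemma~\ref{lem:heart}, every $F\in\CP_{z_0}(0)$ fits into an exact sequence $K\to F\to Q[-1]$ in $\CP_{z_0}(0)$, with $K$ tilt-semistable of slope $0$ and $Q$ zero-dimensional. Let $F$ have class $v$, and let $F'\to F\to F''$ be exact in $\CP_{z_0}(0)$. Then $K'\oplus K''$ is a weakly semistable sheaf. So $P_{F'}=\lambda P_v+c$, which proves (b). Moreover,
\[ \Imm\frac{Z_z(F')}{Z_z(v)}=c\,\frac{\Imm Z_z(v)}{|Z_z(v)|^2}. \]
By local finiteness of walls, the $\s_z$-semistable objects in question are the $F\in\CP_{z_0}(0)$ of class $v$ such that $c\le0$ for all subobjects $F'$.

Taking $F'=K$ shows that such an $F$ has $Q=0$, so it is a weakly semistable sheaf. Suppose it were not Gieseker semistable. The direct sum of its maximal destabilizing subsheaf and the quotient is weakly semistable. So this subsheaf is a subobject in $\CP_{z_0}(0)$ with $c>0$, a contradiction.

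Conversely, let $F$ be Gieseker semistable. It lies in $\CP_{z_0}(0)$. For any subobject $F'$, the sheaf $K'$ injects into $F$, and $P_{F'}\le P_{K'}$. Hence $c\le0$.

\smallskip\noindent\textbf{Case 2.} $n=1$. Here $\beta=0$, the number $I(v)>0$ is constant, and the phase of $v$ tends to $1/2$. Let $K$ be tilt-semistable with $v_1(K)>0$ and $|I(K)|\le I(v)$. Since $v_1(K)$ is an integer, $\nu(K)$ is bounded. The object $K$ stays tilt-semistable along its numerical wall, up to the point $z'$ where its slope is zero \cite[Section~4]{BMS}. The distance $|z-z'|$ is bounded and $K\in\CP_{z'}(0)$. By \eqref{eq:uniform} and (S2), for $\alpha\gg0$ all such $K$ satisfy
\begin{equation}\label{eq:quarter}
K\in\CP_z(-\tfrac14,\tfrac14).
\end{equation}

Let $F\in\CA_z$ be semistable with $I(F)\le I(v)$ and phase greater than $1/4$. Suppose that its phase is less than $3/4$, or that $F\in\CB$. The first tilt factor $K$ of $\mathcal H^{-1}_\CB(F)$ would give a subobject $K[1]$, so \eqref{eq:quarter} forces $F\in\CB$. The last tilt factor of $F$ is a quotient, so \eqref{eq:quarter} forces $v_1(F)=0$. If $\mathcal H^{-1}(F)\neq0$, the Bogomolov inequality bounds $I(F)$ below by a positive multiple of $\alpha^2$. Hence $F$ is a sheaf of dimension at most one.

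This applies to semistable objects of class $v$. It also applies to the first $\s_z$-Harder--Narasimhan factor of a sheaf of class $v$. On sheaves of dimension at most one, $Z_z$ defines Gieseker stability. So the two kinds of semistable objects agree. Applying this to a direct sum gives (b).

\smallskip
In both cases, passing to direct sums shows that the filtrations entering Joyce's logarithm are the same for the two notions of stability. So the functions $\dt(v)$ agree.
\end{proof}

\section{Wall-crossing}\label{sec:wc}

\subsection{Change of stability condition}
By Lemma~\ref{lem:masshom}, the invariants $\DT_\s(v)$ and $\J_\s(\gamma)$ are defined for $\s\in\CD(X)$.

\begin{lem}\label{lem:slope}
If $v$ has slope $x$, then every stable factor of a $\s$-semistable object of class $v$ has slope $x$ and is fixed by $B_x$. If $v\ne0$ has no slope, then $\A$ acts on $M_\s(v)$ with finite stabilizers.
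\end{lem}
\begin{proof}
Let $F$ be semistable of slope $x$. Apply to $\pi^*F$ and to $\s$ an autoequivalence of $E$ which takes the slope $x$ to $\infty$. The resulting object has $\rr=0$. By Lemma~\ref{lem:fibre}(a), each stable factor contributes non-negatively to $\Imm(Z(\rr)/Z_\s)$, and positively unless it is supported on a fibre. So the transformed object is supported on fibres.

It follows that $\pi^*F'$ is fixed by $B_x$ for each stable factor $F'$ of $F$. Since $F'$ is a summand of $\pi_*\pi^*F'$, its $B_x$-orbit is finite, hence a point. For the second claim, a connected group fixing a polystable object fixes its stable summands. Both claims now follow from Lemma~\ref{lem:stab}.
\end{proof}

Put $\ep_\s(\gamma_1,\gamma_2)=\sgn\Imm\bigl(Z_\s(\gamma_2)\overline{Z_\s(\gamma_1)}\bigr)$. We say that $\gamma_1,\gamma_2$ are \emph{aligned} at $\s$ if $Z_\s(\gamma_2)\overline{Z_\s(\gamma_1)}$ is a positive real number. The next argument follows \cite[Section~4.4]{OPT}.

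\begin{prop}\label{prop:local}
The number $\J_\s(\gamma)$ is independent of $\s\in\CD(X)$. It equals the Gieseker invariant for every $H$, and vanishes unless $\gamma$ is semihomogeneous. If $v$ has no slope and $\s'$ is close to $\s$, then
\[ \DT_{\s'}(v)-\DT_\s(v)=\frac12\sum\ep_{\s'}(\gamma_1,\gamma_2)\,W(\gamma_1,\gamma_2), \]
where the sum runs over the splittings aligned at $\s$.
\end{prop}
\begin{proof}
If $Z_\s(v)=0$, there are no semistable objects of class $v$ near $\s$. Otherwise, for $\s'$ close to $\s$, the open inclusion of semistable stacks induces a map $j\colon M_{\s'}(v)\to M_\s(v)$. Joyce's identity \cite[Section~3.3]{JS} writes the logarithm for $\s'$ as a sum of iterated brackets of logarithms for $\s$. Applying the homomorphism of Section~\ref{ss:def} gives a finite sum
\[ j_*\dt_{\s'}(v)=\dt_\s(v)+\sum_{l\ge2}\sum c(\gamma_1,\dots,\gamma_l)\,\oplus_*\bigl(\dt_\s(\gamma_1)\boxtimes\dots\boxtimes\dt_\s(\gamma_l)\bigr). \]
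Here the $\gamma_k$ are classes of $\s$-semistable objects of equal phase with sum $v$. The coefficient vanishes if all their Euler pairings do. An unordered pair has total coefficient $\frac12\ep_{\s'}(-1)^{\chi-1}\chi$, where $\chi=\chi(\gamma_1,\gamma_2)$.

If $v$ has a slope, then all $\gamma_k$ have this slope by Lemma~\ref{lem:slope}, so their pairings vanish. Thus $\J_\s$ is locally constant, hence constant. The other claims about $\J$ follow from Proposition~\ref{prop:Gieseker} and Lemma~\ref{lem:slope}.

Suppose $v$ has no slope, and integrate over $[M_\s(v)/\A]$. Put $B_k=B_x$ if $\gamma_k$ has slope $x$, and $B_k=0$ if it has none. The group $\prod\A/B_k$ acts on $\prod M_\s(\gamma_k)$ with finite stabilizers and preserves the integrand. So the integral of a term is
\[ c(\gamma_1,\dots,\gamma_l)\cdot e\Bigl(\Bigl[\bigl(\textstyle\prod_k\A/B_k\bigr)/\A\Bigr]\Bigr)\cdot\prod_k\int_{[M_\s(\gamma_k)/(\A/B_k)]}\dt_\s(\gamma_k)\,de . \]
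The stack in the middle is a gerbe over an abelian variety. Its Euler characteristic vanishes unless its dimension is zero. This happens only if $l=2$ and both classes have slopes. In that case the Euler characteristic is $1/|B_1\cap B_2|$.
\end{proof}

\begin{rmk}\label{rmk:factor}
In \cite[Section~2.2]{OPT} the last factor appears as $|B_1\cap B_2|$. The stack in question is the classifying stack of $B_1\cap B_2$, so with orbifold Euler characteristics the reciprocal is the correct value. This does not affect \cite[Theorem~1.1]{OPT}.
\end{rmk}

By Proposition~\ref{prop:Gieseker} and Lemma~\ref{lem:slope}, $\DT_H(v)=0$ if $\rr,\dd$ are dependent. From now on we assume that they are independent. A splitting is \emph{active} if $W\neq0$. Its summands are then classes of semistable objects for every $\s\in\CD(X)$. By the support property, only finitely many active splittings are aligned somewhere in a given compact subset of $\CD(X)$.

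Consider a path from $\s$ to $\s'$ along which no splitting has $Z(\gamma_2)\overline{Z(\gamma_1)}\in\BR_{\le0}$. Then a sign can only change where the splitting is aligned. So Proposition~\ref{prop:local} gives
\begin{equation}\label{eq:path}
\DT_{\s'}(v)-\DT_\s(v)=\frac12\sum_{v=\gamma_1+\gamma_2}(\ep_{\s'}-\ep_\s)\,W,
\end{equation}
with finitely many non-zero terms.

\subsection{Wall and chamber structure}\label{ss:signs}
Let $\CD_+\subset\CD(X)$ be the open set where $v$ has $Z(\rr)\ne0$ and $\Imm\rho<0$.

Write a splitting as $\gamma_k=w_k\otimes u_k$, with $u_k=(r_k,d_k)$ primitive, and put $\delta=r_1d_2-r_2d_1>0$. Then
\begin{equation}\label{eq:w}
\delta w_1=d_2\rr-r_2\dd,\qquad\delta w_2=r_1\dd-d_1\rr,\qquad\rr\wedge\dd=\delta\,w_1\wedge w_2 .
\end{equation}
So $u_1,u_2$ determine the splitting, and $\delta$ is bounded in terms of $v$.

\begin{lem}\label{lem:vanish}
If $\s\notin\CD_+$, then $\DT_\s(v)=0$.
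\end{lem}
\begin{proof}
If $\Imm\rho>0$, the moduli space is empty by Lemma~\ref{lem:rho}. Otherwise $Z(\rr)$ and $Z(\dd)$ lie on a real line, and so do $Z(w_1)$ and $Z(w_2)$. Since $(d_1-r_1\tau)/(d_2-r_2\tau)$ is not real, no splitting is aligned. So $\DT(v)$ is constant near $\s$. There are nearby points with $\Imm\rho>0$, because $\rr,\dd$ are independent.
\end{proof}

For $\s\in\CD_+$, define quadratic forms in $u=(r,d)$ by
\[ T(u)=(r\dd-d\rr)^2,\qquad T_\s(u)=\frac{|d-r\tau|^2}{\Imm\tau}+\frac{|d-r\rho|^2}{|\Imm\rho|}. \]
We use the same letters for their bilinear forms. By \eqref{eq:w}, the number $Z_\s(\gamma_2)\overline{Z_\s(\gamma_1)}$ is a positive multiple of $-ab$, where
\begin{equation}\label{eq:ab}
a=(d_2-r_2\tau)(d_1-r_1\bar\tau),\qquad b=(d_1-r_1\rho)(d_2-r_2\bar\rho).
\end{equation}
Both $\Imm a=\delta\Imm\tau$ and $\Imm b=-\delta\Imm\rho$ are positive. So $-ab\notin\BR_{\le0}$, and \eqref{eq:path} holds for every path in $\CD_+$. Expanding $\Imm(ab)$ and using \eqref{eq:chi}, we find
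\begin{equation}\label{eq:signs}
\ep_\s(\gamma_1,\gamma_2)=-\sgn T_\s(u_1,u_2),\qquad\chi(\gamma_1,\gamma_2)=\frac{T(u_1,u_2)}{\delta\,|G|}.
\end{equation}

\begin{prop}\label{prop:global}
There is a number $\DT_*(v)$ such that for all $\s\in\CD_+$,
\[ \DT_\s(v)=\DT_*(v)+\frac12\sum_{v=\gamma_1+\gamma_2}(\ep_\s-\ep_*)\,W, \]
with finitely many non-zero terms. We can take $\DT_*(v)=0$ unless $v$ is semidefinite and $\CD_+=\CD(X)$.
\end{prop}
\begin{proof}
\textbf{Case 1.} $v$ is semidefinite. Since $\ker Z$ is negative definite, $Z$ is injective on the real span of $\rr,\dd$. So $\CD_+$ is open and closed in $\CD(X)$. If it is empty, put $\DT_*(v)=0$. Otherwise it equals $\CD(X)$, and by \eqref{eq:path} we only need to prove finiteness.

Suppose a splitting has $\ep_\s\ne\ep_*$. By \eqref{eq:signs}, $u_1$ and $u_2$ are orthogonal for $T_s=(1-s)T+sT_\s$ for some $0<s\le1$. Hence
\[ T_s(u_1)\,T_s(u_2)=\delta^2\det T_s . \]
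Since $T(u_1,u_2)\ne0$, the integers $T(u_k)$ are positive. So the left side is bounded away from zero. As $\delta$ is bounded, $T_s$ lies in a compact set of positive definite forms. The same equation then bounds $u_1$ and $u_2$.

\smallskip\noindent\textbf{Case 2.} $v$ is not semidefinite. Put $\eta=\dd-\xi\rr$, so $\eta^2<0$. For $0\le s\le1$ define $Z_s$ by
\[ Z_s=Z\ \text{ on }\eta^\perp,\qquad Z_s(\eta)=(1-s)Z(\eta). \]
A charge lies in $\Omega$ when its real and imaginary parts span a positive plane. Shrinking their components along a negative vector preserves this condition, so $Z_s\in\Omega$.

The projection to $N$ of a $(-2)$-class on a K3 surface $S$ is non-zero, because $\Omega_0$ contains invariant charges. It is not proportional to $\eta$, because $\xi$ is irrational. So the value of $Z_s$ on it is the value of $Z$ on a non-zero real vector depending on $s$. Hence, for $Z$ outside a set of measure zero, the whole path lies in $\Omega_0$. By \eqref{eq:path}, it suffices to treat such $Z$.

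Lift the path to $\s_s\in\CD(X)$, keeping $\tau$ fixed. On the span of $\rr,\dd$, the determinant of $Z_s$ is $1-s$ times that of $Z$. So $\s_s\in\CD_+$ for $s<1$. At $s=1$ we have $Z_1(\rr)\ne0$ and $\rho=\xi$. There $\DT_{\s_1}(v)=0$ by Lemma~\ref{lem:vanish}. The number $b$ in \eqref{eq:ab} is then real and non-zero, and it is negative exactly when $x_1<\xi<x_2$. So \eqref{eq:path} applies to the whole path, and $\ep_{\s_1}=\ep_*$. This proves the formula with $\DT_*(v)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:formula}}
Part (iii) is contained in Proposition~\ref{prop:global}.

\smallskip\noindent\textbf{Part (ii).} Choose $\s\in\CD(X)$. By Proposition~\ref{prop:equiv}, we may assume $g\s\in\CD(X')$. The equivalence identifies the moduli spaces for $\s$ and $g\s$, their functions $\dt$, and the actions of $\A\cong\A'$. So it preserves $\DT_\s$, the active splittings, their weights, and the signs $\ep_\s$ and $\sgn\chi$. It may reverse the order of a splitting, but each product of a sign with $W$ is symmetric. By the first part of Proposition~\ref{prop:equiv}, $g$ also preserves semidefiniteness and the sign of $\Imm\rho$. Hence it preserves $\DT_*$.

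\smallskip\noindent\textbf{Part (i).} Suppose that $\pm v$ is the class of a semistable sheaf of dimension $n$. The sheaf is pure and $\rr\ne0$, so its restriction to a general fibre has dimension $n-1$. With \eqref{eq:Hilb} this gives
\begin{equation}\label{eq:degrees}
\deg P_v=n\ge1,\qquad\deg P_\rr=n-1,\qquad\deg P_\dd\le n .
\end{equation}
These conditions also hold for some $n$ if $v$ is $H$-positive. If they fail, $\DT_H(v)=0$. Assume that they hold and that $P_v$ has positive leading coefficient. Take $\CR,z_0,z$ as in Proposition~\ref{prop:Gieseker}, so that $\DT_H(v)=\DT_{\s_z}(v)$.

Let $f$ be a real rational function whose first non-constant term at infinity is $cm^k$. Suppose $k=\pm1$, or $k=-2$ and $n=3$. The limiting direction of $\CR$ shows that, far out on $\CR$,
\begin{equation}\label{eq:asymp}
\sgn\Imm f(-z_0)=-\sgn(ck)=-\sgn f'(m)\qquad(m\gg0).
\end{equation}
By \eqref{eq:degrees}, this applies to $f=P_\dd/P_\rr$ unless $f$ is constant, and $f(-z)=\rho$. If $v$ is not $H$-positive, then $\s_z\notin\CD_+$, and $\DT_H(v)=0$ by Lemma~\ref{lem:vanish}.

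If $v$ is $H$-positive, the far part of $\CR$ lies in $\CD_+$. By Proposition~\ref{prop:global}, it remains to show that $\ep_{\s_z}=\ep_H$ for all active splittings. We have
\[ \ep_{\s_z}=-\sgn\Imm f(-z),\qquad f=P_{\gamma_1}/P_v . \]
If $P_{\gamma_1}=\lambda P_v+c$, both signs equal $-\sgn c$, since $\Imm Z_z(v)>0$.

Any other active splitting is aligned nowhere on the far part of $\CR$, by Proposition~\ref{prop:Gieseker}(b). This part does not depend on the splitting. So the sign is constant there and can be computed at infinity. By \eqref{eq:w} and \eqref{eq:degrees}, $\deg P_{\gamma_1}\le n+1$. Hence \eqref{eq:asymp} applies to $f$ and gives $\ep_{\s_{z_0}}=\ep_H$. Only finitely many active splittings become aligned near $z_0$. So all these equalities persist at $z$.

Finally, we show that $\DT_*(v)\ne0$ implies that $v$ is $H$-positive. In this case $\CD_+=\CD(X)$. So $f=P_\dd/P_\rr$ is defined, and $\Imm f(-z)<0$ for all $z$ with $\Imm z\gg0$. Letting $z\to\infty$ in all directions forces $k=\pm1$ and $ck>0$. \qed

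\subsection{Proof of Theorem~\ref{thm:main}}\label{ss:abelian}
For $q=1$ the theorem follows from Theorem~\ref{thm:formula} and the fact, shown above, that equivalences preserve active splittings.

Let $X$ be abelian. By \cite[Sections~3.7 and~3.9]{OPT}, there is a component $\Stab^\circ(X)$ which is preserved by all autoequivalences and contains Gieseker chambers for all $H$ and $v$. The wall-crossing formula of Proposition~\ref{prop:local} holds on it, with $\J(\gamma)=\sum_{k|\gamma}k^{-2}$; see \cite[Sections~4.4 and~4.6]{OPT} and Remark~\ref{rmk:factor}. If $v$ has no splitting, let $\DT_*(v)$ be the constant value of $\DT_\s(v)$.

Otherwise the splitting is unique, since $v$ is then a spinor with non-zero quartic invariant and lies on a unique secant of the variety of pure spinors \cite{Ig}. Order it so that $\chi(\gamma_1,\gamma_2)>0$. Choose shifts $F_k$ of simple semihomogeneous sheaves with $\ch(F_k)\in\BQ_{>0}\gamma_k$. By the index theorem, $\Ext^*(F_1,F_2)$ lies in a single even degree, which we normalize to be $2$. The $F_k$ are stable for every stability condition \cite[Corollary~2.16]{FLZ}. By Serre duality their phases satisfy $-2<\phi_2-\phi_1<1$. So they are aligned only when $\phi_1=\phi_2$, and
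\[ \DT_*(v)=\DT_\s(v)-\tfrac12\bigl(1+\sgn(\phi_2-\phi_1)\bigr)W(\gamma_1,\gamma_2) \]
is independent of $\s\in\Stab^\circ(X)$. This definition is preserved by autoequivalences. Evaluating it in a Gieseker chamber proves the theorem. \qed

\section{Semihomogeneous classes}\label{sec:J}

\subsection{Setup}\label{ss:Cx}
Let $q=1$ and fix $x=d/r$. Let $M\cong\Pic^d(E)$ be the moduli space of stable sheaves of rank $r$ and degree $d$ on $E$. The universal sheaf gives an equivalence $\Phi\colon D^b(S\times M)\to D^b(Y)$. The group $G$ acts on $M$ through a free action of $G/G_x$.

Fix $U\in M$. The obstruction to linearizing $U$ is a class $\theta\in H^2(G_x,\BC^*)$, which is trivial if $G_x$ is cyclic. Let $\CC_x$ be the derived category of $\theta^{-1}$-twisted $G_x$-equivariant sheaves on $S$. Let $\Lambda_x$ be its numerical Grothendieck group with the pairing $-\chi$. The map $\psi_x$ is induced by the functor
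\[ \CC_x\to D^b(X),\qquad P\mapsto\bigl(\pi_*(P\boxtimes U)\bigr)^{G_x}. \]

The stabilizers of $G_x$ on $S$ are finite abelian subgroups of $\mathrm{SL}_2(\BC)$, hence cyclic. So the twist is pulled back from $S/G_x$. The McKay equivalence \cite{BKR} is linear over $S/G_x$, and therefore identifies $\CC_x$ with a twisted derived category of $S_x$. The orthogonal complement of $\ker\psi_x$ is rationally a rescaled copy of $N$. So $\ker\psi_x$ is negative definite, and the sum in Theorem~\ref{thm:J} is finite.

\subsection{Proof of Theorem~\ref{thm:J}}
Formula \eqref{eq:BB} was proved in Lemma~\ref{lem:degree}. Fix $\s\in\CD(X)$ and a class $\gamma$ of slope $x$.

\smallskip\noindent\textbf{Step 1.} Let $F$ be stable of slope $x$. By the proof of Lemma~\ref{lem:slope}, $\Phi^{-1}\pi^*F$ is supported over finitely many points of $M$. As $F$ is indecomposable, these form one $G$-orbit. So $F$ determines a point of $M/G$.

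Objects over different points have no $\Ext$ groups between them. They therefore give commuting factors in the Hall algebra, and the logarithm is a sum over the points. Thus $\dt(\gamma)$ is supported on the objects lying over a single point of $M/G$.

By Lemma~\ref{lem:degree}, $\A/B_x$ acts transitively on $M/G$ with stabilizer of order $|G_x|\cdot|G/G_x|=|G|$. Hence
\[ \J(\gamma)=-\frac1{|G|}\int_{M_\s(\gamma)_{[U]}}\dt(\gamma)\,de, \]
where the integral is over the objects lying over $[U]\in M/G$.

\smallskip\noindent\textbf{Step 2.} Near $U\in M$ the universal sheaf is $G_x$-invariant. On an \'etale neighbourhood its cocycle can be made constant, since units congruent to $1$ have unique roots congruent to $1$ in the henselization. Thus $\Phi$ identifies the objects over $[U]$ with twisted complexes on $S_x\times\mathbb A^1$ supported over the origin. This identification is \'etale-local on the moduli stacks, so it preserves Behrend functions.

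The restriction of $\Phi^{-1}\s$ to $S\times\{U\}$ is $G_x$-invariant. It induces a stability condition $\sigma_x$ on $\CC_x$, with a mass-Hom bound and central charge in $\Omega$. The local coordinate acts by zero on a stable object $F$ over the origin. So $F$ is a Harder--Narasimhan factor of $i_*i^*F=F\oplus F[1]$, and hence the pushforward of a $\sigma_x$-stable object. We conclude that
\[ \J(\gamma)=\frac1{|G|}\sum_{\psi_x(w)=\gamma}J(w), \]
where $-J(w)$ is the generalized Donaldson--Thomas invariant of the twisted threefold $S_x\times\mathbb A^1$ for the class $w$ and the stability condition $\sigma_x$.

\smallskip\noindent\textbf{Step 3.} If $S_x$ is abelian, the identity component of the autoequivalence group of $\CC_x$ is an abelian variety. It acts on the moduli spaces without fixed points, so $J(w)=0$.

Let $S_x$ be a K3 surface. The Euler form of $S_x\times\mathbb A^1$ vanishes, so $J(w)$ is constant on components of the stability manifold. By Lemma~\ref{lem:K3}, we may compute it with Gieseker stability on a twisted K3 surface. There we have the multiple cover formula
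\[ J(w)=\sum_{k|w}\frac1{k^2}\,\mathsf a\Bigl(\frac{w^2}{2k^2}\Bigr). \]
It was conjectured by Toda \cite{To}, proved by Maulik and Thomas \cite{MT}, and extended to twisted K3 surfaces by Jiang and Tseng \cite{JT}. \qed

\subsection{An example}\label{ss:example}
Let $S$ be a K3 surface and $v=(r,0,0,-n)$ with $r,n>0$. Then $\rr=r(1,0,1)$ and $\dd=(0,0,-n|G|)$. The class is $H$-positive for all $H$. It is not semidefinite, and any irrational $\xi>0$ is allowed.

If one summand of a splitting has slope in $(0,\infty)$, then by \eqref{eq:w} the other violates the Bogomolov inequality. So the splitting is not active. For the remaining splittings one checks that $\ep_H=\ep_*$, except when $(x_1,x_2)=(0,\infty)$. In that case
\[ \gamma_1=(r,0,0,0),\qquad\gamma_2=(0,0,0,-n),\qquad\ep_H=-1,\qquad\ep_*=1 . \]

In the formula for $\J(\gamma_1)$, only $r$ times the $|G|$ linearizations of $\CO_S$ contribute. So $\J(\gamma_1)=1/r^2$. Since $N^\perp$ contains no $(-2)$-class, $\J(\gamma_2)=\frac{24}{|G|}\sum_{k|n}k^{-2}$. We obtain
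\[ \DT_H(r,0,0,-n)=(-1)^{rn-1}\,\frac{24\,n}{r\,|G|}\sum_{k|n}\frac1{k^2}. \]
For $r=1$ and trivial $G$ this is the degree zero formula of \cite{OS}.

\end{document}
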